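# Intersections of branching Markov chains are finite at the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantert and Müller proved that a branching Markov chain with mean offspring $m$ is transient if and only if $m\le1/\rho$, where $\rho$ is the spectral radius. We show that this is one case of an exact criterion for $k$ independent copies to have finite intersection on a set consisting of finitely many orbits of a symmetry group. The threshold is given by the exponential rate of the $\ell^k$ norms of the transition probabilities. Up to and including the threshold, the intersection has tail $O(n^{-1/2})$, and this exponent is optimal. The criterion needs neither reversibility nor unimodularity. It implies Benjamini's conjecture that the critical trace has infinitely many ends on every nonamenable transitive graph, which Hutchcroft had proved in the unimodular case. We also give a 6-regular nonamenable graph on which the critical trace is almost surely one-ended, answering a question of Candellero and Roberts.

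## 1. Introduction

### 1.1 Setting

Let $P$ be an irreducible Markov kernel on a countable set $X$, with spectral radius $\rho(P)=\limsup_n P^n(x,x)^{1/n}$. For each $x\in X$, let $\mu_x$ be a law on $\{0,1,2,\dots\}$ with mean $m(x)\in(0,\infty)$. The *branching Markov chain* (BMC) starts from one particle. A particle at $x$ is replaced in the next generation by a $\mu_x$-distributed number of children, placed independently according to $P(x,\cdot)$. Put
$$M(x,y)=m(x)P(x,y),\qquad G_s=\sum_{n\ge0}s^nM^n,\qquad G=G_1,\qquad \beta(x)=\mu_x(\{2,3,\dots\}).$$
Let $L(y)$ be the total number of particles ever located at $y$, so that $\mathbb E_xL(y)=G(x,y)$. The *range* is $R=\{y:L(y)>0\}$. The BMC is *transient* if every $L(y)$ is almost surely finite.

A *branching random walk* (BRW) is a BMC in which $\mu_x=\mu$ does not depend on $x$ and $P$ is a nearest-neighbour kernel on a connected, locally finite graph. Its *trace* is the subgraph of visited vertices and crossed edges. It is *critical* if $m=1/\rho(P)$.

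### 1.2 Previous results

Following Benjamini and Peres [4], Gantert and Müller [8, Theorem 3.2] proved that a BMC with $\mu_x(0)=0$ and constant mean $m>1$ is transient if and only if $m\le1/\rho(P)$. Extensions, including site-dependent means, appear in [5, 13, 15].

A stronger form of transience is that two independent copies have finitely many sites in common. This property is closely tied to a question of Benjamini and Müller [3] on the ends of the trace. Candellero and Roberts [7] proved it when the expected intersection is finite. For simple random walk on a graph of bounded degree, their result covers $m<1/\rho$, and it covers $m=1/\rho$ if $\sum_n n\rho^{-n}P^n(x,x)<\infty$. Gilch and Müller [9] treated the ends of the trace on planar hyperbolic Cayley graphs. The strongest result known to us at criticality is the following.

> **Theorem (Hutchcroft [12]).** For simple random walk on a unimodular transitive graph, two independent BRWs with non-trivial offspring laws of mean at most $1/\rho$ have almost surely finite intersection. If $1<m\le1/\rho$, then almost surely on survival the trace has infinitely many ends and no isolated end.

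Hutchcroft notes that the proof extends to symmetric invariant kernels and to certain unimodular random networks. It uses both reversibility and the mass-transport principle. We do not treat random networks here.

Three problems stated in [7] are not settled by this theorem.

1. Benjamini's conjecture: on *every* transitive graph with $\rho<1$, the trace of the critical simple BRW has infinitely many ends.
2. Is there a quasi-symmetric walk with $\rho<1$ whose critical BRW is almost surely one-ended? Quasi-symmetric means $P^n(x,y)\le CP^n(y,x)$ for all $n,x,y$.
3. How many ends does the critical trace have for a certain family of biased walks on the product of two 3-regular trees?

We settle all three.

### 1.3 New results

A group $\Gamma$ of permutations of $X$ *preserves* the BMC if $P(\gamma x,\gamma y)=P(x,y)$ and $\mu_{\gamma x}=\mu_x$ for all $\gamma,x,y$. The trivial group is allowed. Let $S$ be a nonempty union of finitely many $\Gamma$-orbits. For an integer $k\ge1$, define
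$$\lambda_k(S)=\limsup_{n\to\infty}\|M^n(x,\cdot)\|_{\ell^k(S)}^{1/n}.$$
This does not depend on $x$, by irreducibility and the inequality $M^{n+t}(x,\cdot)\ge M^t(x,x')M^n(x',\cdot)$. For $k$ independent BMCs, put
$$I=S\cap R_1\cap\dots\cap R_k,\qquad N=\sum_{y\in I}L_1(y)\ \ge\ |I|.$$

**Theorem 1.** *Let $\Gamma$ preserve a BMC, let $S$ be a nonempty union of finitely many orbits, and suppose $\beta>0$ on $S$. Run $k\ge1$ independent copies from arbitrary starting points.*

*(i) If $\lambda_k(S)\le1$, there is $C<\infty$ such that*
$$\mathbb P(N\ge n)\le Cn^{-1/2}\qquad\text{for all }n\ge1.$$
*In particular, $N$ and $I$ are almost surely finite.*

*(ii) If $\lambda_k(S)>1$, then $\mathbb P(N=\infty)>0$. If $S$ is infinite, then also $\mathbb P(|I|=\infty)>0$. If the starting points coincide, then with positive probability there are infinitely many times at which all $k$ copies occupy a common site of $S$.*

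Take $k=1$, $\Gamma$ trivial, $S=\{o\}$ and constant mean $m>1$. Then $N=L(o)$ and $\lambda_1(S)=m\rho(P)$, so Theorem 1 contains the Gantert–Müller theorem in its full generality.

Next take $S=X$ infinite, $\Gamma$ quasi-transitive and constant mean $m>1$. Then the $k$ ranges have almost surely finite intersection if and only if
$$m\le\frac1{\rho_k(P)},\qquad\text{where}\quad\rho_k(P)=\limsup_n\|P^n(x,\cdot)\|_{\ell^k(X)}^{1/n}.$$
For walks on groups, the numbers $\rho_k$ encode the asymptotic Rényi entropies studied in [10]. For simple random walk on a graph with degrees at most $\Delta$,
$$P^n(x,x)^2\le\sum_yP^n(x,y)^2\le\Delta P^{2n}(x,x),$$
so $\rho_2=\rho$. For non-symmetric walks $\rho_2$ can exceed $\rho$, as in Section 7.

Part (i) follows from a result that allows the $k$ chains to be different.

**Theorem 2.** *Consider $k$ independent BMCs on $X$, all preserved by $\Gamma$, with Green functions $G_{i,s}$. Let $S$ be a nonempty union of finitely many orbits. Put $\beta_*=\min_S\beta_1$ and $m_*=\max_Sm_1$. Suppose that $\beta_*>0$ and*
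$$\sum_{y\in S}\prod_{i=1}^kG_{i,s}(x,y)<\infty\qquad\text{for all }x\in S,\ 0<s<1.\tag{1}$$
*Then for any starting points there is $C<\infty$ with $\mathbb P(N\ge n)\le Cn^{-1/2}$ for all $n\ge1$. If $S$ is a single orbit and all chains start at the same point of $S$, then*
$$\mathbb P(N\ge n)\le\frac2n+\frac{2m_*}{\sqrt{\beta_*n}}.\tag{2}$$
*Condition (1) holds whenever each of the $k$ chains satisfies $\lambda_k(S)\le1$.*

The right side of (2) does not depend on the state space, the kernels or $k$. No moment beyond the mean is assumed. With $k=2$ and $S=X$, Theorem 2 extends Hutchcroft's intersection theorem to all quasi-transitive graphs and makes it quantitative.

**Corollary 3.** *Suppose a BRW is preserved by a quasi-transitive group and $1<m\le1/\rho_2(P)$. Then almost surely the space of ends of the trace is homeomorphic to the boundary of the family tree, and hence is a Cantor set on survival. In particular, Benjamini's conjecture holds.*

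The exponent $1/2$ cannot be improved.

**Theorem 4.** *On the $(q+1)$-regular tree, $q\ge2$, run two independent critical simple BRWs from the same vertex, with the same offspring law of finite variance. There are $c,C>0$ such that*
$$cn^{-1/2}\le\mathbb P(|R_1\cap R_2|\ge n)\le Cn^{-1/2}\qquad(n\ge1).$$

The assumption of finitely many orbits cannot be dropped, even for simple random walk on a regular graph.

**Theorem 5.** *There is a connected 6-regular graph whose simple random walk has $\rho=(3+2\sqrt2)/6<1$ and the following property. Let $\mu$ have mean $1/\rho$, finite variance and $\mu(0)=0$. Then two independent simple BRWs with offspring law $\mu$, from any starting points, almost surely have infinitely many vertices in common. The trace of each is almost surely one-ended.*

This answers problem 2. Problem 3 is solved in Section 7.

**Method and credit.** As in [12], we approximate from below the threshold and use the fact that a finite subset of a tree spans few branch points. That fact also underlies the Burton–Keane argument [6]. We combine it with a sparse random marking, like the ghost field of Aizenman and Barsky [1]. The new point is that the expected numbers of branch points and of marks can be compared using the *same* weights. Their total, which may diverge at criticality, cancels. This replaces mass transport. The graph in Theorem 5 is a regular version of the nonamenable Liouville graph of Benjamini and Kozma [2].

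## 2. The tail bound

Fix a BMC, a deterministic set $A\subseteq X$ and $\varepsilon\in(0,1)$. Mark each particle located in $A$ independently with probability $\varepsilon$. Let $u_A(y)$ be the probability that the BMC started at $y$ contains a marked particle, the initial particle included. The function $u_A$ is increasing in $A$. A union bound over the first generation gives
$$u_A(y)\le\varepsilon+m(y)\,Pu_A(y).\tag{3}$$

**Lemma 6.** *If $\sum_{y\in A}G(x,y)<\infty$, then*
$$\sum_{y\in X}G(x,y)\,\beta(y)\,\big(Pu_A(y)\big)^2\le\varepsilon\sum_{y\in A}G(x,y).$$

*Proof.* Start the BMC at $x$. The right side is the expected number of marked particles, so there are almost surely finitely many.

Call a particle a *fork* if it has at least two children and the subtrees of its first two children both contain a marked particle. Given the process up to its own generation, a particle at $y$ is a fork with probability $\beta(y)(Pu_A(y))^2$. Hence the left side is the expected number of forks.

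The marked particles and their ancestors form a finite rooted tree, possibly empty. Every childless vertex of this tree is marked, and every fork has at least two children in it. In a finite rooted tree, the number of vertices with at least two children is at most the number of childless vertices. So there are at most as many forks as marked particles. ∎

*Proof of Theorem 2.*

**Step 1: thinning.** Fix $s\in(0,1)$. In each chain, delete each non-initial particle, together with its descendants, independently with probability $1-s$. The $i$th thinned process is a BMC preserved by $\Gamma$, with the same kernel $P_i$ and with Green function $G_{i,s}$. In the first thinned process, a particle in $S$ has at least two children with probability at least $s^2\beta_*$. Below, $u_A$ refers to this first thinned process.

For $x\in S$, let $A_x$ be the intersection of $S$ with the ranges of the thinned processes $2,\dots,k$, all started at $x$. If $k=1$, put $A_x=S$. For $y\in S$, define
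$$\phi_s(y)=\mathbb E\big[P_1u_{A_y}(y)\big],\qquad\theta_s(y)=\mathbb E\big[u_{A_y}(y)\big].$$
Let $N_s$ be the variable $N$ for the thinned processes. By independence,
$$\theta_s(y)=1-\mathbb E_{y,\dots,y}\big[(1-\varepsilon)^{N_s}\big],\tag{4}$$
where $(1-\varepsilon)^\infty=0$. Both $\phi_s$ and $\theta_s$ are constant on orbits.

**Step 2: restarting at a common site.** Let $x,y\in S$. On the event $\{y\in A_x\}$, consider in each process $i\ge2$ the first generation that occupies $y$, and choose its first particle at $y$. Conditionally on this event, the subtrees of the chosen particles are independent thinned processes started at $y$. Thus $A_x$ contains a random set with the law of $A_y$. Monotonicity of $u_A$ and Jensen's inequality give
$$\mathbb E\big[(P_1u_{A_x}(y))^2\big]\ge\mathbb P(y\in A_x)\,\phi_s(y)^2.\tag{5}$$
For $k=1$ this holds trivially.

**Step 3: cancellation.** Fix $x\in S$ and put $w(y)=G_{1,s}(x,y)\,\mathbb P(y\in A_x)$ for $y\in S$. We have $w(x)\ge1$ and $\mathbb P(y\in A_x)\le\prod_{i\ge2}G_{i,s}(x,y)$. Therefore (1) gives
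$$0<\sum_{y\in S}w(y)<\infty.$$
In particular, Lemma 6 applies to the first thinned process and almost every realization of $A_x$. Take expectations in that lemma, discard the terms $y\notin S$, and use (5). This yields
$$s^2\beta_*\sum_{y\in S}w(y)\,\phi_s(y)^2\le\varepsilon\sum_{y\in S}w(y).$$
Hence $\min_S\phi_s\le s^{-1}\sqrt{\varepsilon/\beta_*}$. The first thinned process has mean offspring at most $sm_*$ on $S$, so (3) gives
$$\min_{y\in S}\theta_s(y)\le\varepsilon+m_*\sqrt{\varepsilon/\beta_*}.\tag{6}$$

**Step 4: removing the thinning.** Couple the thinnings monotonically in $s$. Every particle has finitely many ancestors, so it is retained for all $s$ close enough to $1$. Thus $N_s\uparrow N$ almost surely as $s\uparrow1$. The minimum in (6) is over a fixed finite set $S_0$ of orbit representatives, so we may pass to the limit using (4):
$$\min_{y\in S_0}\Big(1-\mathbb E_{y,\dots,y}\big[(1-\varepsilon)^N\big]\Big)\le\varepsilon+m_*\sqrt{\varepsilon/\beta_*}.$$
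For $n\ge2$, take $\varepsilon=1/n$. Since $1-(1-1/n)^n\ge1/2$,
$$\min_{y\in S_0}\mathbb P_{y,\dots,y}(N\ge n)\le\frac2n+\frac{2m_*}{\sqrt{\beta_*n}}.\tag{7}$$
This is trivial for $n=1$, and it proves (2).

Now let $x_1,\dots,x_k$ be arbitrary starting points. Restarting chain $i$ at its first particle at $x_i$ gives
$$\mathbb P_{y,\dots,y}(N\ge n)\ge\mathbb P_{x_1,\dots,x_k}(N\ge n)\prod_{i=1}^k\mathbb P_y(x_i\in R_i).$$
By irreducibility, the product has a positive minimum over $y\in S_0$. Together with (7), this proves the tail bound.

**Step 5: condition (1).** Suppose a chain has $\lambda_k(S)\le1$. Every norm $\|M^n(x,\cdot)\|_{\ell^k(S)}$ is finite. Indeed, choose $t\ge1$ with $M^t(x,x)>0$. An infinite norm at time $n$ would force infinite norms at all times $n+jt$. Consequently, for $s<1$,
$$\|G_s(x,\cdot)\|_{\ell^k(S)}\le\sum_ns^n\|M^n(x,\cdot)\|_{\ell^k(S)}<\infty.$$
If this holds for each of the $k$ chains, Hölder's inequality gives (1). ∎

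This also proves Theorem 1(i).

## 3. Above the threshold

*Proof of Theorem 1(ii).* As in [4, 8], we embed a supercritical Galton–Watson process.

Since $S$ has finitely many orbits, some orbit $O\subseteq S$ has $\lambda_k(O)>1$. Fix $o\in O$ and $n\ge1$ with $\sum_{y\in O}M^n(o,y)^k>1$. We first start all copies at $o$.

Define a *skeleton* of the BMC as follows. The skeleton children of a particle in $O$ are its descendants $n$ generations later that lie in $O$, provided there are at most $K$ of them. If there are more than $K$, it has no skeleton children. The skeleton is a $\Gamma$-invariant branching process on $O$. Its mean matrix $Q$ increases entrywise to $M^n|_{O\times O}$ as $K\to\infty$. Fix $K$ such that
$$a:=\sum_{y\in O}Q(o,y)^k>1.$$
Transitivity on $O$ and the inequality $(\sum t_i)^k\ge\sum t_i^k$ for $t_i\ge0$ give
$$\sum_{y\in O}Q^j(o,y)^k\ge a^j\qquad(j\ge1).\tag{8}$$
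Let $Z_j(y)$ be the number of particles at $y$ in skeleton generation $j$.

**Case 1: $Q^j(o,y)>1$ for some $j\ge1$ and $y\in O$.** Choose $\gamma\in\Gamma$ with $\gamma o=y$. In skeleton generation $lj$, for $l=1,2,\dots$, keep only the particles at $\gamma^lo$ that descend from previously kept particles. Their numbers form a Galton–Watson process with mean $Q^j(o,y)>1$. With positive probability this process survives in all $k$ copies. The copies then all occupy $\gamma^lo$ at time $ljn$, for every $l$.

**Case 2: all entries of all powers of $Q$ are at most $1$.** By transitivity, this is the only remaining case. Consider ordered pairs of distinct particles counted by $Z_j(y)$ whose last common skeleton ancestor is in generation $l<j$ at site $z$. Write $z_u$ for the positions of the skeleton children of a particle at $z$. The expected number of such pairs is
$$Q^l(o,z)\,\mathbb E_z\sum_{u\ne v}Q^{j-l-1}(z_u,y)\,Q^{j-l-1}(z_v,y)\le K\,Q^l(o,z)\,Q^{j-l}(z,y).$$
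Summing over $l$ and $z$ gives $\mathbb EZ_j(y)^2\le(1+jK)Q^j(o,y)$. By Cauchy–Schwarz,
$$\mathbb P(Z_j(y)>0)\ge\frac{Q^j(o,y)}{1+jK}.$$
By (8), we can therefore fix $j$ with
$$\sum_{y\in O}\mathbb P(Z_j(y)>0)^k\ge\frac{a^j}{(1+jK)^k}>1.\tag{9}$$

Define a new branching process whose individuals are $k$-tuples of particles, one from each copy, at the same site and time. The initial individual is the tuple of initial particles. An individual has one child for each site that is occupied, $j$ skeleton generations later, by skeleton descendants of all its $k$ members. This child consists of the first such descendant of each member.

Distinct individuals of one generation have no particle in common. For siblings this holds because their sites differ, and for other pairs it follows by induction. So individuals reproduce independently. By transitivity, they form a Galton–Watson process whose mean is the left side of (9). It survives with positive probability.

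In both cases, copies started at $o$ meet in $S$ at infinitely many times with positive probability, and on that event $N=\infty$. From arbitrary starting points, all copies reach $o$ with positive probability. If the starting points coincide, they can do so simultaneously. This proves the assertions about $N$ and about meeting times.

Finally, suppose $S$ is infinite. If the BMC is transient, then $N=\infty$ implies $|I|=\infty$ almost surely. Otherwise, with positive probability a copy visits some site infinitely often. It then almost surely visits every site infinitely often, by irreducibility and the conditional Borel–Cantelli lemma. Hence $\mathbb P(I=S)>0$. ∎

## 4. Ends of the trace

The passage from intersections to ends follows the approach of [7, 12].

*Proof of Corollary 3.* Since $\rho\le\rho_2$, the BRW is transient by Theorem 1 with $k=1$ and $S=\{o\}$. So the position map from the locally finite family tree $T$ onto the trace is almost surely finite-to-one. It also sends paths to walks. It therefore extends to a continuous map between the end compactifications, sending ends to ends. Its image is compact and contains every vertex of the trace, so it contains every end.

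We show that the map is injective on ends. Given the first $n$ generations, the subtrees rooted in generation $n$ are finitely many independent BRWs. By Theorem 1(i) with $k=2$ and $S=X$, their ranges have finite pairwise intersections. Almost surely this holds for all $n$.

Take two distinct rays from the root of $T$, and choose $n$ so that they pass through different particles of generation $n$. Let $F$ consist of the sites visited up to generation $n$, together with the sites visited by two different generation-$n$ subtrees. The set $F$ is finite. Each vertex of the trace outside $F$ is visited by exactly one of these subtrees. If an edge of the trace has both endpoints outside $F$, then they are visited by the same subtree. Hence the images of the two rays eventually lie in different components of the trace minus $F$.

The map on ends is thus a continuous bijection between compact Hausdorff spaces, so it is a homeomorphism. The boundary of a supercritical Galton–Watson tree is almost surely a Cantor set on survival. Benjamini's conjecture follows because $\rho_2=\rho$ for simple random walk on a transitive graph. ∎

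**Lemma 7.** *Suppose a BRW with $\mu(0)=0$ is transient, and the ranges of two independent copies intersect almost surely for every pair of starting points. Then the trace is almost surely one-ended.*

*Proof.* The trace is infinite, because the family tree is infinite and the BRW is transient. Almost surely, for every $n$, the ranges of any two generation-$n$ subtrees intersect. Given a finite set $F$, choose $n$ such that no particle of generation $n$ or later lies in $F$. The union of the traces of the generation-$n$ subtrees is connected, avoids $F$, and contains all but finitely many vertices of the trace. ∎

## 5. Optimality of the exponent

Write $\langle L,f\rangle=\sum_yL(y)f(y)$. We use two forms of the standard many-to-two formula.

**Lemma 8.** *Consider a BRW with $m\ge1$, finite Green function $G$, and $\sigma=\sum_jj(j-1)\mu(j)<\infty$. Then*
$$\mathbb E_x[L(y)L(z)]\le(2+\sigma)\sum_wG(x,w)G(w,y)G(w,z).\tag{10}$$
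*If these sums are finite for all $y,z$, then every finitely supported real function $f$ satisfies*
$$\mathbb E_x\langle L,f\rangle^2\le(1+\sigma)\sum_wG(x,w)\,\big(Gf(w)\big)^2.\tag{11}$$

*Proof.* Sort ordered pairs of particles by their last common ancestor. For finitely supported $f,h\ge0$, this gives
$$\mathbb E_x\big[\langle L,f\rangle\langle L,h\rangle\big]=\sum_wG(x,w)\big[f\,Gh+h\,Gf-fh+\sigma\,(PGf)(PGh)\big](w).$$
Since $m\ge1$, we have $PG=GP\le G$ entrywise. Taking $f=1_{\{y\}}\le Gf$ and $h=1_{\{z\}}\le Gh$ gives (10).

Under the finiteness assumption, the identity extends to signed functions by bilinearity. Take $h=f$ and use the inequalities $2f\,Gf-f^2\le(Gf)^2$, $(PGf)^2\le P[(Gf)^2]$ and $GP\le G$. This gives (11). ∎

*Proof of Theorem 4.* The upper bound is Theorem 1(i). For the lower bound, let $o$ be the starting vertex and write $|y|=d(o,y)$. We have $\rho=2\sqrt q/(q+1)$, and the Green function at $m=1/\rho$ is
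$$G(x,y)=\frac{2q}{q-1}\,q^{-d(x,y)/2};\tag{12}$$
see [14, Lemma 1.24].

The vertices $o,y,z$ span a tripod, possibly degenerate. Let $v$ be its centre and $\ell(y,z)$ its total length. If $w'$ is the point of the tripod nearest to $w$, then
$$d(o,w)+d(y,w)+d(z,w)=\ell(y,z)+d(v,w')+3d(w',w).$$
For given $d(v,w')=i$ and $d(w',w)=j$, there are at most $6q^j$ choices of $w$. So (10) gives
$$\mathbb E_o[L(y)L(z)]\le Cq^{-\ell(y,z)/2}\sum_{i,j\ge0}q^{-i/2}q^{-j/2}\le C'q^{-\ell(y,z)/2}.$$
It follows that
$$\mathbb P(y,z\in R)\le C'q^{-\ell(y,z)/2},\qquad\mathbb P(y\in R)\ge\frac{G(o,y)^2}{\mathbb E_oL(y)^2}\ge cq^{-|y|/2}.$$

Let $U_r$ be the number of vertices of $R_1\cap R_2$ within distance $r\ge1$ of $o$. The number of pairs $(y,z)$ whose tripod has prescribed leg lengths $\ell_1,\ell_2,\ell_3$ is at most $Cq^{\ell_1+\ell_2+\ell_3}$. By independence of the two BRWs,
$$\mathbb EU_r\ge c^2\sum_{|y|\le r}q^{-|y|}\ge c_1r,\qquad\mathbb EU_r^2\le C'^2\sum_{|y|,|z|\le r}q^{-\ell(y,z)}\le C_1r^3.$$
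The upper tail bound gives
$$\mathbb E[U_r;\,U_r<n]\le\sum_{j=1}^n\mathbb P(|R_1\cap R_2|\ge j)\le C_2\sqrt n.$$
Take $r=\lceil2C_2\sqrt n/c_1\rceil$. Then $\mathbb E[U_r;\,U_r\ge n]\ge c_1r/2$, and Cauchy–Schwarz gives
$$\mathbb P(U_r\ge n)\ge\frac{c_1^2}{4C_1r}\ge c'n^{-1/2}.\qquad∎$$

## 6. A regular graph with one-ended critical trace

We prove Theorem 5. Take five disjoint rooted binary trees. Let $V_n$ be the union of their $n$th levels, so $|V_n|=5\cdot2^n$, and write $|x|=n$ for $x\in V_n$. Put a complete graph on $V_0$. On each $V_n$ with $n\ge1$, put a simple 3-regular graph whose second largest adjacency eigenvalue is at most $3-\delta$, where $\delta\in(0,1)$ does not depend on $n$. Such graphs exist because random cubic graphs are expanders (see [11]); for the finitely many small sizes, any connected cubic graph will do.

The resulting graph is connected and 6-regular. Let $\mathsf A$ be its adjacency operator, and put
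$$\Lambda=3+2\sqrt2,\qquad m=6/\Lambda,\qquad M=mP=\mathsf A/\Lambda.$$
Constants $C_x$ may depend on $x$ and $\mu$.

**Step 1: the Green function.** The vectors $e_n=|V_n|^{-1/2}1_{V_n}$ are orthonormal and satisfy
$$\mathsf Ae_0=4e_0+\sqrt2\,e_1,\qquad\mathsf Ae_n=\sqrt2\,e_{n-1}+3e_n+\sqrt2\,e_{n+1}\quad(n\ge1).$$
In this basis, $M$ is the transition matrix of a lazy symmetric walk on $\{0,1,\dots\}$ that is killed with probability $(\sqrt2-1)/\Lambda$ at each visit to $0$. This matrix is symmetric and substochastic, so its norm is at most $1$. Testing it on $e_0+\dots+e_n$ shows that the norm equals $1$.

Put $b_j=\Lambda\big(\frac1{\sqrt2-1}+\frac j{\sqrt2}\big)$. Direct substitution shows that the bounded sequence $\varphi(j)=b_{j\wedge n}$ solves $\varphi=1_{\{n\}}+M\varphi$ in this basis. The walk is almost surely killed, so iterating the equation gives the pointwise identity
$$Ge_n=\sum_{j\ge0}b_{j\wedge n}\,e_j.\tag{13}$$
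If $x\in V_n$, then $G(x,z)=G(z,x)\le|V_n|^{1/2}Ge_n(z)$. Therefore
$$G(x,z)\le C_x2^{-|z|/2}.\tag{14}$$
In particular the BRW is transient, the sums in (10) are finite, and (11) applies.

Let $H\subset\ell^2$ be the orthogonal complement of all the $e_n$. It consists of the functions with sum zero on every level, and it is invariant under $\mathsf A$. The adjacency operator of the forest has norm at most $2\sqrt2$. On $H$, the adjacency operator of the edges within levels has spectrum in $[-3,3-\delta]$. So $M|_H$ has spectrum in $[-1,1-\delta/\Lambda]$. It follows that $\|M\|=1$ and $\rho(P)=\|P\|=\Lambda/6$, as claimed.

Let $B$ equal $(\mathrm{Id}-M|_H)^{-1}$ on $H$ and $0$ on $H^\perp$. This is a bounded self-adjoint operator. For finitely supported $f\in H$, as $s\uparrow1$, the function $G_sf$ tends to $Bf$ in $\ell^2$ and to $Gf$ pointwise. Hence
$$Gf=Bf\qquad\text{for finitely supported }f\in H.\tag{15}$$

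**Step 2: the level sums converge.** Put $W_n=\langle L,e_n\rangle$. For $n<n'$, (11), (13) and (14) give
$$\mathbb E_x(W_{n'}-W_n)^2\le C_x\sum_{j>n}2^{-j/2}b_j^2.$$
So $W_n$ converges in $L^2$ to a limit $W\ge0$. By (13), $\mathbb E_xW=b_{|x|}|V_{|x|}|^{-1/2}>0$.

**Step 3: $W>0$ almost surely.** The levels of the particles form a BMC on $\{0,1,\dots\}$. From a positive level, its steps $+1,0,-1$ have probabilities $\frac13,\frac12,\frac16$. From level $0$, the steps $+1,0$ have probabilities $\frac13,\frac23$. Thus $\zeta_n=\mathbb P_x(W=0)$ depends only on $n=|x|$, and $\zeta_0<1$.

We claim that $\zeta_n\le\zeta_0$. Start at level $n\ge1$ and prune the family tree recursively as follows. Whenever a child of a retained particle lands on level $n-1$, follow its line of first children until that line returns to level $n$. The return occurs almost surely, because $\mu(0)=0$ and the level chain leaves $\{0,\dots,n-1\}$. Replace the original child and its subtree by the returning particle and its subtree.

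The result is a copy of the level process started at $0$, shifted up by $n$. Its particles are distinct particles of the original process. So $W$ started from level $n$ stochastically dominates $2^{-n/2}$ times $W$ started from level $0$. This proves the claim.

Let $Z_t$ be the size of generation $t$. The variable $W$ is the sum of the corresponding limits for the $Z_t$ subtrees rooted in that generation, and these are conditionally independent. Hence $\mathbb P_x(W=0)\le\mathbb E\,\zeta_0^{Z_t}$. This tends to $0$, since $Z_t\to\infty$ almost surely.

**Step 4: fluctuations within levels are negligible.** Let $L,L'$ belong to independent BRWs started at $x,x'$. Let $\Pi_n$ be the orthogonal projection onto the functions in $H$ supported on levels $0,\dots,n$. Its rank is at most $10\cdot2^n$. The vector $\Pi_nL$ is well defined, since it involves only finitely many values of $L$. Let $D$ be multiplication by $2^{-|z|/2}$, and put
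$$K_n=\Pi_nBDB\Pi_n,\qquad\Sigma=\mathbb E\big[(\Pi_nL)(\Pi_nL)^{\mathsf T}\big].$$
Define $\Sigma'$ in the same way from $L'$. Applying (11), (14) and (15) to $\Pi_nf$ shows that $0\le\Sigma\le C_xK_n$ and $0\le\Sigma'\le C_{x'}K_n$ as quadratic forms. By independence,
$$\mathbb E\langle\Pi_nL,\Pi_nL'\rangle^2=\operatorname{tr}(\Sigma\Sigma')\le C_xC_{x'}\|K_n\|_{\mathrm{HS}}^2.$$
Split $D$ into its parts on levels at most $n$ and on levels above $n$. The first part has Hilbert–Schmidt norm $\sqrt{5(n+1)}$. The second has operator norm at most $2^{-n/2}$, while $\|\Pi_n\|_{\mathrm{HS}}\le\sqrt{10\cdot2^n}$. Therefore
$$\|K_n\|_{\mathrm{HS}}\le\|B\|^2\big(\sqrt{5(n+1)}+\sqrt{10}\big),$$
and so $n^{-1}\langle\Pi_nL,\Pi_nL'\rangle\to0$ in $L^2$.

**Step 5: conclusion.** By orthogonal decomposition and Steps 2 and 4,
$$\frac1n\sum_{|y|\le n}L(y)L'(y)=\frac1n\sum_{j=0}^nW_jW_j'+\frac1n\langle\Pi_nL,\Pi_nL'\rangle\longrightarrow WW'$$
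in probability. The limit is almost surely positive by Step 3. Hence $\sum_yL(y)L'(y)=\infty$ almost surely. Each term is finite, so the two ranges have infinitely many common vertices. By Lemma 7, the trace is almost surely one-ended. ∎

On this graph the trace has infinitely many ends for every $1<m<1/\rho$, by [7]. The number of ends therefore drops to one exactly at the critical point, where the process is still transient.

## 7. Biased walks on a product of trees

Fix an end of the 3-regular tree $\mathbb T$, so that each vertex has one parent and two children. Let $P_p$ move to the parent with probability $p$ and to each child with probability $(1-p)/2$. Thus $P_{1/3}$ is simple random walk. On $\mathbb T\times\mathbb T$, put
$$\widetilde P_p=\tfrac12\big(P_p\otimes\mathrm{Id}+\mathrm{Id}\otimes P_{1/3}\big).$$
Consider the critical BRW with this kernel and $\mu(0)=0$. Candellero and Roberts [7] found infinitely many ends for $p\in\{1/3,1/2\}$ and one end for $p>1/2$. They left the other values open.

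**Proposition 9.** *Almost surely, the trace has infinitely many ends if $1/3\le p\le1/2$, and one end if $0<p<1/3$.*

*Proof.* Put $r_p=2\sqrt{p(1-p)}$ and $t=(1-p)/(2p)$. Suppose the geodesic from $x$ to $y$ makes $a$ parent steps and then $b$ child steps. Comparing the weights of paths gives
$$P_p^n(x,y)=(r_p/r_{1/3})^n\,t^{(b-a)/2}\,P_{1/3}^n(x,y).$$
Hence $\rho(P_p)=r_p$. The expansion
$$\widetilde P_p^n=2^{-n}\sum_j\binom njP_p^j\otimes P_{1/3}^{n-j}\tag{16}$$
then gives $1/m=\rho(\widetilde P_p)=(r_p+r_{1/3})/2$. The automorphisms of $\mathbb T$ that fix the chosen end act transitively and preserve $P_p$, so $\widetilde P_p$ is preserved by a transitive group.

**The case $1/3\le p\le1/2$.** Here $1/2\le t\le1$. By (12), $P_{1/3}^n(x,y)\le4r_{1/3}^n2^{-(a+b)/2}$. There are at most $2^b$ vertices $y$ for each pair $(a,b)$, so
$$\|P_p^n(x,\cdot)\|_2^2\le16r_p^{2n}\sum_{a,b\le n}(2t)^{-a}t^b\le16(n+1)^2r_p^{2n}.$$
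By (16) and the triangle inequality, $\rho_2(\widetilde P_p)=\rho(\widetilde P_p)$. Corollary 3 applies.

**The case $p<1/3$.** Consider the sequences of $i\le n/2$ parent steps and $n-i$ child steps. By the ballot theorem, a proportion at least $1/(n+1)$ of them keep the walk in the subtree of its starting point. The walk then ends in a fixed set of $2^{n-2i}$ vertices. Cauchy–Schwarz gives
$$\|P_p^n(x,\cdot)\|_2\ge\frac1{n+1}\binom ni(\sqrt2\,p)^i\Big(\frac{1-p}{\sqrt2}\Big)^{n-i}.$$
Take $i=\lfloor2pn/(1+p)\rfloor\le n/2$. The $n$th root of the right side tends to $(1+p)/\sqrt2$, which exceeds $r_p$. For $S=\mathbb T\times\{y\}$, (16) therefore gives
$$\lambda_2(S)\ge\frac m2\Big(\frac{1+p}{\sqrt2}+r_{1/3}\Big)>1.$$
Apply Theorem 1(ii), with the end-fixing automorphisms acting on the first coordinate. Two copies started at $(x,y)$ meet in $S$ at infinitely many times with some probability $c>0$, which does not depend on $(x,y)$.

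Now apply to the second copy an automorphism of the second factor that takes $y$ to $y'$. Copies started at $(x,y)$ and $(x,y')$ then have probability $c$ of occupying pairs of sites of the form $(z,y)$ and $(z,y')$ at infinitely many times. At each such time, the conditional probability that their ranges intersect is at least $6^{-d(y,y')}$. By Lévy's zero–one law, the ranges intersect almost surely on this event. Thus two copies whose starting points have the same first coordinate intersect with probability at least $c$.

Finally, project the BRW to the first coordinate. The projected kernel $(\mathrm{Id}+P_p)/2$ is transitive and has spectral radius $(1+r_p)/2>1/m$. By [8, Theorem 3.4], a quasi-transitive BMC with no deaths and constant mean $m>1/\rho$ almost surely visits its starting site infinitely often. By irreducibility it visits every site infinitely often.

So two copies from arbitrary starting points each have particles with first coordinate $x$ at infinitely many times. Stop each copy at its $j$th such time. For every $j$, the conditional probability that their ranges intersect is at least $c$. By Lévy's zero–one law again, the ranges intersect almost surely. The critical BRW is transient, so Lemma 7 completes the proof. ∎
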